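# Long-lived localized states from the Generalized Gibbs Ensemble in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct approximate local integrals of motion (L-bits) for the random-field Heisenberg model in any dimension and prove a bound on their quality. At large disorder $\Delta$, a typical spin carries an L-bit whose commutator with the full Hamiltonian has normalized Frobenius norm at most $\exp[-c(\ln\Delta)^4/(\ln\ln\Delta)^3]$, uniformly in the system size. The associated Generalized Gibbs Ensemble selects states in the middle of the spectrum. Almost all of them keep their density pattern, and the jump in their local natural occupations, up to times of the inverse order. Perturbation theory with bare denominators stops at the second power of $\ln\Delta$, and the distance between avalanche seeds corresponds to the third. We pass both scales by showing that resonances in Fock space form clusters of low affine dimension. No assumption on level statistics is made.

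***Introduction –*** Many-body localization (MBL) is the failure of a disordered interacting system to thermalize [1]. Its standard explanation is a set of local integrals of motion, or L-bits [2]. In one dimension these have been constructed under an assumption on level statistics or for special disorder distributions [3,4], and anomalously slow transport has been proved without such assumptions [5]. In two dimensions, cold atoms retain memory of their initial state over experimental times [6].

Inglis and Pollet [7] proposed to reach highly excited localized states by adding approximate L-bits to the Hamiltonian with Lagrange multipliers. They optimized the L-bits numerically on small patches, with the aim of making their commutator with the Hamiltonian small. The resulting Generalized Gibbs Ensemble (GGE) showed signatures of MBL in 2d, and they suggested that a fully localized phase exists there. The avalanche argument [8] has since made that conclusion doubtful. Their method still poses a well-defined question: how good can L-bits be in $d\ge2$, and how long do the selected states live?

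Let $\varepsilon$ be the ratio of coupling to disorder, and $\ell=\ln(1/\varepsilon)$. De Roeck and Huveneers proved slowness to all orders in perturbation theory in a setting that covers all dimensions [9]. For chains, Ref. [10] obtained lifetimes $\exp(c\ell^{2-\eta})$. McDonough, Lemm and Lucas proved non-perturbatively slow spreading in any dimension and in every state, from a nonresonance condition on the classical Hamiltonian [11]. Schemes that exclude all small bare denominators have a ceiling. Among the $2^n$ configurations of $n$ spins, two have energies within $O(n2^{-n})$, so such schemes stop at order $O(\ell)$ and time $e^{O(\ell^2)}$.

The next scale is $e^{C\ell^3}$. It is Basko's estimate for classical chains [12]. It is also the estimated distance between avalanche seeds in $d\ge2$ [13], and hence the time at which a ballistic front would reach a typical spin. The heuristic picture of Ref. [13] has a much slower front, but we know of no published bound that excludes relaxation on this scale.

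In this Letter we prove a lifetime $\exp(c\ell^4/\ln^3\ell)$ for typical spins and typical states in every dimension. We borrow smooth filters from Refs. [14,15], resonant clusters in configuration space from Ref. [9], the exact treatment of resonant blocks from Ref. [3], and the counting of independent resonances from Nekhoroshev theory [16]. The new ingredient is a probability bound for resonances between the eigenvalues of interacting blocks. It requires no control of the level spacings inside a block.

***Method –*** On a finite box $\Lambda\subset\mathbb Z^d$ consider hard-core bosons, or spins 1/2, with
$$H=\sum_x u_xn_x+\varepsilon\sum_{\langle xy\rangle}h_{xy}.\tag{1}$$
The $u_x$ are independent and uniform on $[-1,1]$. The $h_{xy}$ are fixed Hermitian two-site operators with $\|h_{xy}\|\le1$. The Heisenberg model of Ref. [7], in units of $\Delta$, has $h_{xy}=n_xn_y-\frac12(b_x^\dagger b_y+\text{h.c.})$ and $\varepsilon=2t/\Delta$.

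We write $\|X\|_2^2=\operatorname{tr}X^\dagger X/\operatorname{tr}1$ and measure lattice distances in the sup norm. A *patch* is a box $P\subset\Lambda$ with at most $\ell^{12}$ sites per side. A site is *interior* if its distance from $\Lambda\setminus P$ exceeds $\ell^{11}$. Every site is interior to some patch.

**Theorem.** *For every $d$ there are $c,\varepsilon_0>0$ such that the following holds for $\varepsilon<\varepsilon_0$, every $\Lambda$ and every patch $P$. With probability at least $1-\varepsilon^{1/50}$ there are a unitary $U$ on $P$ and, for all interior $x$, operators $0\le L_x\le1$ on $P$ such that*
$$\|[H,L_x]\|_2\le\Gamma:=\exp\!\big(-c\,\ell^4/\ln^3\ell\big).\tag{2}$$
*The commuting projectors $\tilde n_x=U^\dagger n_xU$ satisfy $\|L_x-\tilde n_x\|_2\le\varepsilon$ and $\|\tilde n_x-n_x\|\le\varepsilon^{1/2}$.*

We construct $U$ by three successive rotations. Set
$$V=\ell^{12d},\qquad q=\lfloor a\ell/\ln\ell\rfloor,\qquad \theta_j=\varepsilon^{q^{j-1}/20}\quad(j=1,\dots,4),$$
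so that $|P|\le V$ and $\theta_{j+1}=\theta_j^{\,q}$. Constants $C$ depend only on $d$. All counting factors will be absorbed by
$$\ell^{\,Cq^j}\le\theta_j^{-O(a)}.\tag{3}$$
We fix $a>0$ so that each of the finitely many $O(a)$ below is at most $1/100$, and then take $\varepsilon$ small. Fock configurations are regarded as vectors in $\{0,1\}^P\subset\mathbb R^P$. A *transition* of an operator is a nonzero off-diagonal matrix element in this basis.

A *local sum* $X$ is a list of terms $X_Z$. Each term is supported in a box $Z\subset P$ and depends smoothly on $u\in[-1,1]^P$; boxes may repeat. For a threshold $\theta$ define
$$|X|=\sum_Z\sup_u\big(\|X_Z\|+\theta\|\partial X_Z\|\big),$$
where $\|\partial X_Z\|$ is the largest norm of a derivative along a unit vector of $\mathbb R^P$. The commutator of two lists consists of the commutators of terms with intersecting boxes, each assigned to the bounding box. Thus $|[X,Y]|\le2|X||Y|$, and diameters at most add.

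Let $K=K_0+K_1$ be a local sum of Hermitian terms of diameter at most $\rho_K$, where the terms of $K_0$ are diagonal. Assume that the norms of all terms and of their derivatives sum to at most $\ell^C$. Given $r\ge0$, let $K^Z$ be $K_0$ plus the terms of $K_1$ within distance $r$ of $Z$. For a term $X$ with box $Z$, the operator $X(s)=e^{isK^Z}Xe^{-isK^Z}$ is supported within distance $r+2\rho_K$ of $Z$, because more distant diagonal terms commute with everything else.

Fix a smooth, real, even function $\varphi(\omega)=\int w(s)e^{i\omega s}ds$ with $\varphi(0)=1$ and support in $[-1,1]$. Define two filters, term by term:
$$\mathcal PX=\int w(s)X(s/\theta)\,ds,\qquad \mathcal AX=-i\int w(s)\int_0^{s/\theta}X(s')\,ds'\,ds .$$
They obey $X+[\mathcal AX,K^Z]=\mathcal PX$. The operator $\mathcal PX$ connects eigenvectors of $K^Z$ only if their energies differ by less than $\theta$. Since $\|\partial X(s)\|\le\|\partial X\|+2|s|\|\partial K^Z\|\|X\|$, we have $|\mathcal PX|\le\ell^C|X|$ and $|\mathcal AX|\le\ell^C|X|/\theta$.

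**Lemma 1.** *Let $\theta\le\theta_1$ and $\gamma\le1/2$. Let $W=\sum_{m\ge1}W_m$ have Hermitian terms, with $|W_m|\le(\gamma\theta^3)^m$. There are local sums $X_n,Y_n$ of Hermitian terms such that, with $A_n=\mathcal AX_n$, $A=\sum_{n\le q}A_n$ and $N=\sum_{n\le q}\mathcal PX_n$,*
$$e^A(K+W)e^{-A}=K+N+F+\sum_{n>q}Y_n .\tag{4}$$
*Here $F=\sum[\mathcal AX,K-K^Z]$, summed over the terms $X$ of $X_1,\dots,X_q$. The norms of $X_n,\mathcal PX_n,Y_n$ are at most $\gamma^n$, and $\sum_n\gamma^{-n}|A_n|\le\theta$.*

*Suppose the terms of $W_m$ have diameter at most $m\rho$ and flip at most $mf$ spins. Then terms of order $n$ have diameter at most $Cn(\rho+\rho_K+r)$. Each of their transitions is a walk made of transitions of terms of $K$ and at most $n$ jumps, and the jumps flip at most $nf$ spins in total.*

*Proof.* Assign order $n$ to $W_n$ and $A_n$. Let $Y_n$ be the order-$n$ part of $e^{\operatorname{ad}A}(K+W)$, and let $X_n$ be that of $e^{\operatorname{ad}A}(K+W)-K-[A,K]$. Since $X_n$ involves only $A_1,\dots,A_{n-1}$, this defines $A$ recursively. The filter identity gives (4).

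Put $\alpha_k=\sum_{n\le k}\gamma^{-n}|A_n|$. If $\alpha=\alpha_{k-1}\le\theta^{3/2}$, then
$$\sum_{n\le k}\gamma^{-n}|X_n|\le2\theta^3e^{2\alpha}+|K|(e^{2\alpha}-1-2\alpha)\le\ell^C\theta^3 .$$
Hence $\alpha_k\le\ell^C\theta^2\le\theta^{3/2}$, which closes the induction. Likewise $\sum_n\gamma^{-n}|Y_n|\le2\theta^3e^{2\alpha_q}+|K|(e^{2\alpha_q}-1)\le1$.

A term of $X_n$ is a nested commutator of terms of $A$ with one term of $W$, or of at least two terms of $A$ with one term of $K$. By induction, an order-$n$ term contains terms of $W$ of total order $n$, at most $2n-1$ filters, and at most $2n$ terms of $K$. This bounds its diameter. Inserting intermediate configurations gives the walk, with the terms of $W$ as jumps. ∎

Let $H_P$ be the restriction of (1) to $P$, and $H_0=\sum_{x\in P}u_xn_x$. We apply the lemma three times, with the following parameters, and call the outputs $A^{(j)}$ and $N_j$.

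| step | $K_0$ | $K_1$ | $\theta$ | $\gamma$ | $f$ | $\rho,\rho_K$ | $r$ |
|---|---|---|---|---|---|---|---|
| 1 | $H_0$ | $0$ | $\theta_1$ | $\theta_1^{15}$ | $2$ | $\le1$ | $0$ |
| 2 | $D$ | $0$ | $\theta_2$ | $\theta_2^{12}$ | $4q$ | $\le Cq$ | $0$ |
| 3 | $D$ | $N_2$ | $\theta_3$ | $\theta_3^{9}$ | $8q^2$ | $\le Cq^2$ | $(64q^4+1)\rho_K$ |

Here $D$ is $H_0$ plus the diagonal parts of the terms of $N_1$. In step 1, $W=W_1=H_P-H_0$ has norm at most $dV\varepsilon\le\theta_1^{18}$. In steps 2 and 3, $W_m=\sum_{mq<n\le(m+1)q}Y_n$ is taken from the previous step. Its norm is at most $\theta_2^{15m}$ and $\theta_3^{12m}$ respectively, as required. The error $F$ vanishes in steps 1 and 2. From now on $K^Z$ and $F$ refer to step 3.

All these objects are defined for every $u$, and the norm bounds give
$$\|\partial(D-H_0)\|\le\theta_1^{13},\qquad\|\partial(K^Z-H_0)\|\le\theta_1^{13},\qquad\|K^Z-D\|\le\theta_2 .\tag{5}$$

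Call the patch *nonresonant* if $|u\cdot v|>\theta_1$ for every nonzero $v\in\{0,\pm1\}^P$ with at most $2q$ nonzero entries. This fails with probability at most $(2V+1)^{2q}\theta_1\le\theta_1^{1/2}$. On a nonresonant patch $N_1$ is diagonal. With $U=e^{A^{(3)}}e^{A^{(2)}}e^{A^{(1)}}$ we then have
$$UH_PU^\dagger=H_*+F+R,\qquad H_*=D+N_2+N_3,\qquad\|R\|\le\theta_4^9 .\tag{6}$$

***Results in Fock space –*** The resonances in $N_2$ and $N_3$ depend on the configuration. We do not exclude them. We show instead that they confine almost every configuration to a small cluster.

Divide $[-1,1]^P$ into cubic *cells* of side $\delta\in[\theta_2^2,2\theta_2^2]$. We use two kinds of edges between distinct configurations $\nu,\nu'$.

- A *link* joins them if they differ on at most $4q^2$ sites and $|D(\nu)-D(\nu')|\le2\theta_2$ at the center of the cell containing $u$. The connected components under links are *blocks*.
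- A *bridge* joins them if two conditions hold. First, they are connected by a walk of links and at most $q$ jumps, the jumps flipping at most $8q^3$ spins in total. Second, their blocks are *resonant*: for some box $Z$, the restrictions of $K^Z$ to the two blocks have eigenvalues within $\theta_3$ of each other.

Within a cell the blocks are fixed, and energy differences of $D$ vary by less than $\theta_2$. Thus every transition of a term of $N_2$ is a link, and every link has $|D(\nu)-D(\nu')|\le3\theta_2$. In particular, $K^Z$ preserves the span of each block. By Lemma 1, every transition of a term of $N_3$ is a bridge.

Let $G$ be the graph of links and bridges. Call $\sigma$ *tame* if at most $16q^4$ spins are nonconstant on its component in $G$.

**Proposition 2.** *For every fixed configuration $\sigma$,*
$$\mathbb P(\sigma\text{ is not tame})\le\theta_4^{1/5},\qquad\mathbb P(\sigma\text{ is not isolated in }G)\le\theta_2^{1/2}.$$

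*Proof.* **(a) Volumes.** Let $Q\subset\mathbb R^P$ be a cube of side $b$, let $S\subset Q$ be measurable, and let $E$ be a subspace of dimension $m$. Suppose that any two points of $S$ whose difference lies in $E$ are within distance $\zeta$. Then
$$\operatorname{vol}S/\operatorname{vol}Q\le(2V\zeta/b)^m.\tag{7}$$
Indeed, each slice parallel to $E$ has volume at most $(2\zeta)^m$. The projection of $Q$ onto $E^\perp$ is a zonotope of volume at most $\binom{|P|}{m}b^{|P|-m}$.

**(b) Simple subspaces.** For a subspace $\mathcal S\subset\mathbb R^P$, at most $(1+4\sqrt V)^{\dim\mathcal S}$ configurations lie within Euclidean distance $1/4$ of $\sigma+\mathcal S$. This follows by packing, since their projections onto $\mathcal S$ are $1/2$ apart and lie in a ball of radius $\sqrt V$.

Call $\mathcal S$ *simple* if it arises from $\{0\}$ by at most $2q^2$ extensions, each of which adjoins one of the following:

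- a vector in $\{0,\pm1\}^P$, where all vectors of this kind together have at most $16q^4$ nonzero entries;
- a vector $\nu-\sigma$, where $\nu$ is a configuration within $1/4$ of the current $\sigma+\mathcal S$.

Simple subspaces do not depend on $u$, and there are at most $\ell^{Cq^4}$ of them. Each $\sigma+\mathcal S$ contains at most $\ell^{Cq^2}$ configurations. An extension of the second kind involves no new site, because its entries are integers. Hence at most $16q^4$ spins vary on $\sigma+\mathcal S$.

**(c) Many independent classical resonances are rare.** Let $\mathcal E$ be the event that, for some simple $\mathcal S$, the set $\sigma+\mathcal S$ contains $q^2$ pairs $(\nu_i,\nu_i')$ with linearly independent differences and $|D(\nu_i)-D(\nu_i')|\le\theta_2^{1/2}$.

There are at most $\ell^{Cq^4}$ choices of pairs. Fix one, and let $M$ be the integer matrix with rows $\nu_i-\nu_i'$. Then $\det MM^T\ge1$, and all singular values of $M$ are at most $V$. So at least half of them are at least $1/V$. Let $E$ be spanned by the corresponding right singular vectors.

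When $u$ changes by $s\in E$, the vector of energy differences changes by $Ms$, up to an error $2q\theta_1^{13}|s|$ by (5). Two solutions differing by $s$ therefore satisfy $|s|\le4qV\theta_2^{1/2}$. By (7) and (3),
$$\mathbb P(\mathcal E)\le\ell^{Cq^4}\big(\ell^C\theta_2^{1/2}\big)^{q^2/2}\le\theta_4^{1/4-O(a)}.$$

**(d) Many transversal block resonances are rare.** Let $\mathcal F$ be the event that, for some simple $\mathcal S$, the set $\sigma+\mathcal S$ contains $q$ resonant pairs of blocks $(B_k,B_k')$ with the following property. There are orthonormal vectors $e_1,\dots,e_q$ and numbers $c_k\ge1/4$ such that, for all $\nu\in B_k$ and $\nu'\in B_k'$,
$$e_k\cdot(\nu'-\nu)=c_k,\qquad e_j\cdot(\nu'-\nu)=0\quad(j>k).\tag{8}$$

Condition on the cell. There are at most $\ell^{Cq^4}$ choices of blocks, boxes $Z_k$ and indices of ordered eigenvalues. Fix one for which (8) can be satisfied. Let $g_k(u)$ be the chosen eigenvalue on $B_k'$ minus the chosen eigenvalue on $B_k$.

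Shift $u$ within the cell by $s=\sum_js_je_j$. By (5), $K^{Z_k}$ changes by $\sum_xs(x)n_x$ up to an error of norm $\theta_1^{13}|s|$. For $j\ge k$, the function $\nu\mapsto e_j\cdot\nu$ is constant on each of the two blocks. Weyl's eigenvalue inequality therefore gives
$$|g_k(u+s)-g_k(u)-c_ks_k|\le3\sqrt V\sum_{j<k}|s_j|+2\theta_1^{13}|s| .$$
If all $|g_k|\le\theta_3$ at both points, then
$$|s_k|\le8\theta_3+8\theta_1^{13}|s|+12\sqrt V\sum_{j<k}|s_j| .$$
Iterating in $k$ yields $|s|\le\ell^{Cq}(\theta_3+\theta_1^{13}|s|)$, so $|s|\le\theta_3/\theta_1$ by (3). Applying (7) to the cell,
$$\mathbb P(\mathcal F)\le\ell^{Cq^4}\Big(\frac{2V\theta_3}{\theta_1\delta}\Big)^q\le\theta_4^{1/2}.$$

**(e) Outside $\mathcal E\cup\mathcal F$, $\sigma$ is tame.** We grow a subspace $\mathcal S$ from $\{0\}$, recording pairs and counting bridges as we go. Vectors already in the subspace are never adjoined.

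To *saturate* means the following: as long as a link leaves $\sigma+\mathcal S$, adjoin its difference vector and record its two endpoints as a pair. After saturation, every block that meets $\sigma+\mathcal S$ is contained in it. The procedure stops when at least $q^2$ pairs have been recorded or $q$ bridges have been counted.

Begin by saturating. If no bridge leaves $\sigma+\mathcal S$, stop. Otherwise take a bridge from $\nu\in\sigma+\mathcal S$ to $\nu'\notin\sigma+\mathcal S$, with blocks $B\ni\nu$ and $B'\ni\nu'$. As a trial, follow its walk, adjoining each jump vector and saturating after each. The stopping rule also applies during the trial.

If the trial is completed, it produces a subspace $\mathcal T$ with $B'\subset\sigma+\mathcal T$. Put $\mathcal S'=\mathcal S+\operatorname{span}(B'-B')\subset\mathcal T$. There are two cases.

1. *The distance from $\nu'-\sigma$ to $\mathcal S'$ exceeds $1/4$.* Replace $\mathcal S$ by $\mathcal T$, keeping the pairs recorded in the trial. Count the bridge, say as the $k$th. Let $e_k$ be the normalized component of $\nu'-\sigma$ orthogonal to $\mathcal S'$.
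2. *That distance is at most $1/4$.* Discard the trial and its pairs. Adjoin link vectors of $B'$ that form a basis of $\mathcal S'$ modulo $\mathcal S$, and record those links. If $\nu'-\sigma\notin\mathcal S'$, adjoin it as an extension of the second kind and record $(\nu,\nu')$. Then check the stopping rule and saturate.

Repeat with another bridge. Each round counts a bridge or records a pair, so the procedure ends.

Every subspace encountered is simple. Each extension either records a pair or is a jump from one of at most $q$ walks. This bounds the dimension by $2q^2$; the additions made in case 2 before the stopping rule is checked stay inside $\mathcal T$. Jumps contribute at most $q\cdot8q^3$ nonzero entries, and links at most $2q^2\cdot4q^2$.

The recorded pairs lie in $\sigma+\mathcal S$. Their differences are independent, because each enlarged the subspace. Recorded links satisfy the energy condition of $\mathcal E$. So does the pair $(\nu,\nu')$ in case 2: both blocks lie in $\sigma+\mathcal T$, so $D$ varies by at most $\ell^{Cq^2}\theta_2$ on each, and resonance together with (5) gives $|D(\nu)-D(\nu')|\le\theta_2^{1/2}$. Thus stopping with $q^2$ pairs implies $\mathcal E$.

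In case 1, $e_k$ is orthogonal to $B-\sigma$ and to $B'-B'$, which gives the first relation in (8). The space $\mathcal T$ contains $e_k$, $B-\sigma$ and $B'-\sigma$, and all later $e_j$ are orthogonal to $\mathcal T$. Thus stopping with $q$ bridges implies $\mathcal F$.

In the remaining case no edge of $G$ leaves $\sigma+\mathcal S$, and $\sigma$ is tame by (b). This proves the first bound.

**(f) Isolation.** Let $e$ be the unit vector with components $(1-2\sigma_x)/\sqrt{|P|}$. Every $\nu\ne\sigma$ has $e\cdot(\nu-\sigma)\ge V^{-1/2}$. By (5), $D(\nu)-D(\sigma)$ increases along $e$ at rate at least $1/(2\sqrt V)$. By (7), $\sigma$ has a link with probability at most $(V+1)^{4q^2}\ell^C\theta_2=\theta_2^{1-O(a)}$.

If $\sigma$ has no link and $\mathcal E$ fails, the trial in (e) is completed for any bridge from $\sigma$. Its walk then visits only blocks of size at most $\ell^{Cq^2}$. In a given cell there are at most $\ell^{Cq^3}$ choices of endpoint, box and eigenvalue for such walks. For each choice, Weyl's inequality shows that the eigenvalue difference increases along $e$ at the same rate as above. It is therefore at most $\theta_3$ in modulus with conditional probability at most $\ell^C\theta_3/\delta$. These probabilities sum to at most $\theta_3^{1-O(a)}\theta_2^{-2}\le\theta_2$. Adding $\mathbb P(\mathcal E)$ proves the second bound. ∎

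***Results in real space –*** The L-bits must also nearly commute with the bonds that leave the patch. This follows from tameness, because a shell of frozen spins blocks all signals. Let $p$ be the fraction of configurations that are not tame.

**Lemma 3.** *Let $K'$ be a sum of Hermitian terms of diameter at most $\rho$, with $\rho\ge1$, whose transitions are edges of $G$. Let $X$ be supported in $Z$. For every $t$, the operator $X(t)=e^{itK'}Xe^{-itK'}$ is within $6V\sqrt p\,\|X\|$, in the norm $\|\cdot\|_2$, of an operator of norm at most $\|X\|$ supported within distance $(64q^4+1)\rho$ of $Z$.*

*Proof.* Surround $Z$ by $64q^4+1$ disjoint shells of thickness $\rho$. Let $y$ lie outside all of them, and let $\nu^y$ denote $\nu$ with spin $y$ flipped.

If $\nu,\nu',\nu^y,\nu'^y$ are all tame, some shell is frozen on all four components. No term of $K'$ touches both the inside and the outside of that shell. Starting from any of the four configurations, the evolution therefore factorizes into an inside and an outside evolution, both determined by the shell configuration.

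The matrix element of $X(t)$ between any two of these configurations consequently vanishes unless they agree on the shell and outside it. When they do agree there, it does not depend on the outside spins. Hence $\langle\nu'|[X(t),\Sigma_y]|\nu\rangle=0$ for every Pauli matrix $\Sigma_y$ at $y$.

The excluded rows and columns each form a fraction at most $2p$. So $\|[X(t),\Sigma_y]\|_2\le2\sqrt{2p}\cdot2\|X\|\le6\sqrt p\,\|X\|$. Averaging over conjugation by $1$ and the three Pauli matrices at $y$ thus changes $X(t)$ by at most this amount. Doing so at every such $y$ and adding the errors proves the claim. ∎

*Proof of the Theorem.* Let $p'$ be the fraction of configurations that are not isolated. By Proposition 2 and Markov's inequality, with probability at least $1-\varepsilon^{1/50}$ the patch is nonresonant and
$$p\le\theta_4^{1/10},\qquad p'\le\theta_2^{1/4}.$$

First apply Lemma 3 to $K^Z$. The terms of $K-K^Z$ lie farther than $r=(64q^4+1)\rho_K$ from $Z$, so they commute with the local approximants. Summing over the terms of $F$ gives
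$$\|F\|_2\le\ell^C\sqrt p\,\theta_3^{-1}\sum_n|X_n|\le\sqrt p .$$

Now define
$$O_x=\lim_{T\to\infty}\frac1T\int_0^Te^{itH_*}n_xe^{-itH_*}dt,\qquad L_x=U^\dagger O_xU .$$
Then $0\le O_x\le1$ and $[H_*,O_x]=0$. By (6),
$$\|[H_P,L_x]\|_2\le2(\sqrt p+\theta_4^9).$$
Isolated configurations are eigenvectors of $H_*$, so $\|L_x-\tilde n_x\|_2=\|O_x-n_x\|_2\le\sqrt{p'}\le\varepsilon$. Also $\|\tilde n_x-n_x\|\le2\|U-1\|\le C\theta_1^{15}\le\varepsilon^{1/2}$.

The terms of $H_*$ have diameter at most $Cq^7$. By Lemma 3, $O_x$ is within $6V\sqrt p$ of an operator of norm at most one supported within distance $Cq^{11}$ of $x$.

Conjugate this operator by the three factors of $U$, expanding in orders as in Lemma 1. In each conjugation the order-$n$ part has norm at most $C\theta_1^{15n}$ and extends the support by at most $Cnq^6$. Truncating at order $q^3$ costs at most $C\theta_4^{15}$ and extends the support by at most $Cq^9$.

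The resulting operator is supported within distance $Cq^{11}<\ell^{11}-1$ of $x$. It commutes with the at most $2dV$ bonds leaving $P$. Therefore
$$\|[H,L_x]\|_2\le\ell^C(\sqrt p+\theta_4^9)\le\theta_4^{1/25}=e^{-\ell q^3/500},$$
which is (2) with $c=a^3/1000$. ∎

The proof uses nothing about the rest of the system except the norms of the bonds leaving $P$. The bound therefore also holds when the patch is surrounded by a thermal region, such as an advancing avalanche.

***Results for the GGE –*** Tile $\Lambda$ by patches of maximal side, cut off at its boundary. In a large system, a fraction $1-O(1/\ell)$ of the sites is interior. Call a patch *good* if the Theorem applies to it, and set $U=1$ on the others. The product $U_\Lambda$ of the patch unitaries defines commuting projectors $\tilde n_x$ on all sites. For a pattern $s\in\{0,1\}^\Lambda$ consider
$$H_G=H+\lambda\sum_x(1-2s_x)\,\tilde n_x .$$
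As $\lambda\to\infty$, its ground state tends to $\psi_s=U_\Lambda^\dagger|s\rangle$.

The $\psi_s$ form an orthonormal basis. Their energies therefore have mean $\operatorname{tr}H/\operatorname{tr}1$ and variance $O(|\Lambda|)$. Almost all of them lie at the energy density of the middle of the spectrum.

**Corollary.** *Let $|t|\le\varepsilon/\Gamma$, let $n_x(t)$ evolve under $H$, and let $x$ be interior to a good patch. Then*
$$2^{-|\Lambda|}\sum_s\langle\psi_s|(n_x(t)-s_x)^2|\psi_s\rangle\le4\varepsilon,\qquad\|n_x(t)-n_x\|_2\le3\varepsilon^{1/2}.\tag{9}$$
*Fix such a time and a good patch. For all but a fraction $4V^2\varepsilon^{1/2}$ of the patterns, the one-body density matrix of $e^{-iHt}\psi_s$, restricted to the interior of the patch, has all its eigenvalues within $\varepsilon^{1/4}$ of $0$ or $1$.*

*Proof.* Time evolution preserves $\|\cdot\|_2$, so $\|L_x(t)-L_x\|_2\le|t|\Gamma\le\varepsilon$. Hence $\|n_x(t)-\tilde n_x\|_2\le\varepsilon^{1/2}+3\varepsilon\le2\varepsilon^{1/2}$. The average in (9) equals the square of this norm. The second inequality follows from the triangle inequality.

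For the last claim, let $m_x=\langle(n_x-s_x)^2\rangle$ in the evolved state. For $y\ne x$, the Cauchy–Schwarz inequality bounds $|\langle b_x^\dagger b_y\rangle|^2$ by both $\langle n_x\rangle$ and $1-\langle n_x\rangle$, hence by $m_x$. Also $|\langle n_x\rangle-s_x|^2\le m_x$. The squared Frobenius distance between the density matrix and $\operatorname{diag}(s_x)$ thus has average at most $4V^2\varepsilon$. Markov's and Weyl's inequalities finish the proof. ∎

The last statement is the jump in the natural occupations [17] that Ref. [7] used as its diagnostic. The second inequality in (9) shows that almost all bare Fock states also keep their local memory up to the same time.

***Conclusions –*** In every dimension, a typical spin of the strongly disordered Heisenberg model carries an L-bit with commutator norm at most $\exp(-c\ell^4/\ln^3\ell)$. The GGE states remain localized in the sense of the Corollary for times longer than $e^{C\ell^3}$, for every fixed $C$ once $\varepsilon$ is small. This replaces the heuristic quality test of Ref. [7] by a bound that is uniform in the system size and reaches the middle of the spectrum.

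The result has limits. It is asymptotic in the disorder and does not certify the values simulated in Ref. [7]. It concerns typical states and large Lagrange multipliers. The L-bits have many-body terms, and we do not claim that $H_G$ is free of a sign problem. We also make no claim about exact eigenstates or infinite times, so the result is compatible with eventual thermalization by avalanches.

We do not know whether the exponent 4 is optimal. The argument stops there because a cluster of dimension well above $q^2$ may hold more than $1/\theta_2$ configurations, and further resonances can then no longer be shown to be rare.

**References**

[1] D. M. Basko, I. L. Aleiner, and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006); I. V. Gornyi, A. D. Mirlin, and D. G. Polyakov, Phys. Rev. Lett. **95**, 206603 (2005).

[2] M. Serbyn, Z. Papić, and D. A. Abanin, Phys. Rev. Lett. **111**, 127201 (2013); D. A. Huse, R. Nandkishore, and V. Oganesyan, Phys. Rev. B **90**, 174202 (2014).

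[3] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[4] D. S. Borgnia *et al.*, arXiv:2612.43760.

[5] W. De Roeck, L. Giacomin, F. Huveneers, and O. Prośniak, arXiv:2408.04338.

[6] J.-y. Choi *et al.*, Science **352**, 1547 (2016).

[7] S. Inglis and L. Pollet, arXiv:1604.07056.

[8] W. De Roeck and F. Huveneers, arXiv:1608.01815.

[9] W. De Roeck and F. Huveneers, arXiv:1308.6263.

[10] W. De Roeck, F. Huveneers, B. Meeus, and O. A. Prośniak, arXiv:2308.08462.

[11] B. T. McDonough, M. Lemm, and A. Lucas, arXiv:2510.11831.

[12] D. M. Basko, Ann. Phys. **326**, 1577 (2011).

[13] S. Gopalakrishnan and D. A. Huse, arXiv:1901.04505.

[14] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).

[15] C. Yin and A. Lucas, arXiv:2209.11242.

[16] N. N. Nekhoroshev, Russ. Math. Surv. **32**(6), 1 (1977).

[17] S. Bera, H. Schomerus, F. Heidrich-Meisner, and J. H. Bardarson, Phys. Rev. Lett. **115**, 046603 (2015).
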